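# A DISPROOF OF THE NONSYMMETRIC MACDONALD POSITIVITY CONJECTURE

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2025 Blasiak, Haiman, Morse, Pun and Seelinger [2] lifted the LLT polynomials and the modified Macdonald polynomials to nonsymmetric polynomials. They conjectured that both lifts are positive sums of Demazure atoms, which would have strengthened the Macdonald positivity theorem. We show that both conjectures are false. We index the polynomials by schedules, sort their terms into bar diagrams, and solve a three term recursion in the schedule, taking the schedules and the form of the recursion from the proof of the Functional Equation Conjecture by Garsia, Hicks and Xin [7]. This gives a closed formula for a family of atom coefficients. The formula has a negative term for the Macdonald polynomial indexed by $1^{20}$ and for a tuple of nine dominoes. For eleven dominoes it is negative at $q=1$. We close with a consequence for Parking Functions and some open problems.

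## 1. Introduction

Our notation for symmetric functions is that of [15]. We write $[m]=1+q+\cdots+q^{m-1}$, and $\chi(P)$ is $1$ or $0$ according as $P$ is true or false.

Recall that the Demazure operators act on Laurent polynomials in $x_1,\ldots,x_n$ by
$$\pi_if=\frac{x_if-x_{i+1}\,s_if}{x_i-x_{i+1}},$$
where $s_i$ interchanges $x_i$ and $x_{i+1}$. The *key polynomials* $\kappa_\beta$ and the *atoms* $\mathcal A_\beta$, for $\beta\in\mathbb Z^n$, are both equal to $x^\beta$ when $\beta$ is weakly decreasing. The others are determined by
$$\kappa_{s_i\beta}=\pi_i\kappa_\beta,\qquad \mathcal A_{s_i\beta}=(\pi_i-1)\mathcal A_\beta\qquad(\text{for }\beta_i>\beta_{i+1}).\tag{1.1}$$
The atoms are a basis of the Laurent polynomials. A polynomial is *atom positive* if its coefficients in this basis lie in $\mathbb N[q]$. Weyl symmetrization sends $\mathcal A_\beta$, for $\beta\in\mathbb N^n$, to $s_\beta$ if $\beta$ is a partition and to $0$ otherwise. Thus atom positivity is a lift of Schur positivity.

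By a *legal schedule* we mean here a sequence $W=(w_1,\ldots,w_n)$ with $w_1=0$ and $0\le w_j\le w_{j-1}+1$. We call $1,\ldots,n$ the *cells*. As in [7], cell $j$ *acts* on cells $j-1,\ldots,j-w_j$. For a word $u=u_1\cdots u_n$ set
$$inv_W(u)=\#\{i<j:\ j\text{ acts on }i,\ u_i\ge u_j\}.$$
Cell $j>1$ is a *corner* if $w_j\le w_{j-1}$.

**Definition 1.1**

*For a legal schedule $W$, a set $M$ of marked corners and a flag $\phi=(\phi_1\le\cdots\le\phi_n)$, set*
$$G^\phi_{W,M}=\sum_u q^{inv_W(u)}x_{u_1}\cdots x_{u_n}.\tag{1.2}$$
*The sum is over the words with $1\le u_j\le\phi_j$ for all $j$, and $u_{j-w_j-1}<u_j$ for all marked $j$. We omit $M$ when it is empty, and omit $\phi$ when it is the full flag $(1,2,\ldots,n)$.*

Apart from the replacement $q\to1/q$ and a power of $q$, the $G_{W,M}$ are flagged LLT polynomials, in the sense of [2], of tuples of columns. Our $q$ is the $t$ of that paper. This given, the first conjecture of [2] reads as follows.

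**Conjecture I**

*Flagged LLT polynomials are atom positive. In particular every $G_{W,M}$ is atom positive.*

Let $pol$ be the linear map that fixes $\mathcal A_\beta$ for $\beta\in\mathbb N^n$ and kills the other atoms. For a partition $\mu$ with $n$ parts set
$$H_\mu=pol\Big(\frac{x^\mu}{\prod_{i<j}(1-qx_i/x_j)}\Big).\tag{1.3}$$
This is the nonsymmetric plethysm of [2] applied to $x^\mu$. It is the modified nonsymmetric Macdonald polynomial of index $\mu$ with the other Macdonald parameter set to $0$. For $\mu=1^n$ that parameter does not occur, and $H_{1^n}$ is the whole polynomial. The second conjecture of [2] is the *nonsymmetric Macdonald positivity conjecture*.

**Conjecture II**

*Modified nonsymmetric Macdonald polynomials are atom positive. In particular every $H_\mu$ is atom positive.*

After symmetrization these statements become the theorems of Grojnowski and Haiman [8] and of Haiman [11]. The polynomial $H_\mu$ is also a nonsymmetric Catalan function. Blasiak, Morse and Pun [4] proved key positivity for the *tame* functions of that family with partition weight, and proposed atom positivity without tameness. The theory has since been carried to the shuffle and Delta theorems in [3] and [17]. We know of no earlier counterexample to either conjecture.

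To state our results, fix $k,\ell\ge0$ and set
$$a=2k+1,\qquad b=2\ell+1,\qquad n=a+b,\qquad \alpha=(2^{k+1},0^k,2^\ell,0^{\ell+1}).\tag{1.4}$$
For $a=v_0\ge v_1\ge\cdots\ge v_b\ge0$ we have the *two block schedule*
$$W(v)=(0,1,\ldots,a-1,\ v_1,\,1+v_2,\,\ldots,\,b-1+v_b).$$
Within each block, every cell acts on all the earlier ones. In addition, cell $a+j$ acts on the last $v_j$ cells of the first block. It is a corner exactly when $v_j<v_{j-1}$, and marking it imposes $u_{a-v_j}<u_{a+j}$. We record the marks as a subset $M$ of $\{1,\ldots,b\}$.

Besides the full flag we use the *short flag* $(1,\ldots,a,n,\ldots,n)$ and the *block flag* $(a^a,n^b)$. Finally set
$$C_m=\frac{[2m]!}{[m]!\,[m+1]!},\qquad B_m=\frac{[2]\,[2m+1]}{[m+2]}\,C_m.\tag{1.5}$$
At $q=1$ these are the $m^{th}$ and $(m+1)^{st}$ Catalan numbers.

**Theorem 1.1**

*For each of the three flags, the coefficient of $\mathcal A_\alpha$ in $G^\phi_{W(v),M}$ is*
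$$\Lambda=q^{k+\ell}\big(B_kB_\ell-\sigma\,C_kC_\ell\big),\qquad \sigma=\sum_{j\in M}q^{j-1}+\sum_{j\notin M}q^{j-1}(1-q^{v_j}).\tag{1.6}$$

**Theorem 1.2**

*Conjecture II is false. For $\alpha=(2^5,0^4,2^5,0^6)$, the coefficient of $q^{19}\mathcal A_\alpha$ in $H_{1^{20}}$ is $-1$. More generally, $H_\mu$ is not atom positive whenever $\mu$ has twenty equal nonzero parts.*

Let $D_a$ denote $G_{W(v),M}$ with $b=a$, $v_j=a-j$ and every $j$ marked. It is the flagged LLT polynomial of $a$ vertical dominoes.

**Theorem 1.3**

*Conjecture I is false. More precisely:*

1. *$D_9$ is not atom positive.*
2. *For odd $a\ge11$, $D_a$ is not atom positive even at $q=1$.*
3. *$G_W$ is not atom positive whenever $W$ has a component $\ge19$.*
4. *Seven flagged cells suffice. For $a=7$, odd $b\ge27$, $v=(7^b)$ and the short flag, $G^\phi_{W(v)}$ is not atom positive.*

**Remark 1.1**

At $q=1$, $D_a$ is a product of $a$ key polynomials. Pun [16] conjectured that a product of two key polynomials is atom positive. As we recall, Hodges and Yin have announced a counterexample, which we have not been able to consult. We claim no priority for the failure of atom positivity in products of keys. The point of part 2 is that this product is a flagged LLT polynomial.

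Our basic tool resembles the Bar Diagrams of [7]. Split the variables into $X=(x_1,\ldots,x_a)$ and $Y=(x_{a+1},\ldots,x_n)$. Given a word $u$, draw the bar of cell $i$ *down* if $u_i\le a$ and *up* otherwise. The words with a given diagram contribute a product of a function of $X$ and a function of $Y$.

To name the factors, let $T_m$ be the sum 1.2, with unbounded letters and no marks, for the schedule $(0,1,\ldots,m-1)$. For $0\le v\le a$ let $L_v$ be the same sum for $(0,1,\ldots,a-1,v)$. Such unbounded sums are unicellular LLT polynomials, hence symmetric functions [10]. Notice that
$$L_0=s_1T_a,\qquad L_a=T_{a+1}.\tag{1.7}$$

**Proposition 1.1**

*For the block flag we have*
$$G^\phi_{W(v)}=T_a(X)\,T_b(Y)+\sum_{j=1}^bq^{j-1}L_{v_j}(X)\,T_{b-1}(Y)+\cdots,\tag{1.8}$$
*where the omitted terms have degree at least $a+2$ in $X$.*

**Proof**

The flag forces the first $a$ bars down. A pair $i<j$ with opposite bars, where $j$ acts on $i$, is an inversion exactly when bar $i$ is up. So the diagram with the last $b$ bars up has no inversions between opposite bars, and gives the first term.

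Suppose bar $a+j$ is the only other down bar. It acts on $j-1$ up bars, which gives $q^{j-1}$. The down cells form the schedule $(0,1,\ldots,a-1,v_j)$, and the up cells form $(0,1,\ldots,b-2)$. Every other diagram has at least $a+2$ down bars. ∎

Three sections follow. Section 2 collects what we need about atoms and about the functions $T_m$. Section 3 solves the recursion and proves the three theorems. Section 4 turns to Parking Functions and to the questions that remain.

## 2. Auxiliary results

*The extraction of an atom coefficient*

Write $\bar g=g(x_1^{-1},\ldots,x_n^{-1})$, let $CT$ denote the constant term, and set
$$(f,g)=CT\big[f\,\bar g\,\Delta\big],\qquad \Delta=\prod_{i<j}(1-x_i/x_j).$$
In this pairing the Schur polynomials are orthonormal. Let $\kappa^\beta$ be the key polynomial of index $(\beta_n,\ldots,\beta_1)$ in the reversed variables $x_n,\ldots,x_1$. We use the following duality of Fu and Lascoux [6].

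**Theorem 2.1**

*The coefficient of $\mathcal A_\beta$ in a Laurent polynomial $f$ is $(f,\kappa^\beta)$.*

From now on set
$$\gamma=(2^{k+1}),\qquad\gamma^-=(2^k,1),\qquad\delta=(2^\ell),\qquad\delta^+=(2^\ell,1).$$

**Proposition 2.1**

*For $\alpha$ as in 1.4, the polynomial $\kappa^\alpha$ is symmetric in $X$ and in $Y$, and*
$$\kappa^\alpha=s_\gamma(X)s_\delta(Y)+s_{\gamma^-}(X)s_{\delta^+}(Y)+\cdots,\tag{2.1}$$
*where the omitted terms have degree less than $a$ in $X$.*

**Proof**

Suppose an index has the entry $2$ in positions $i_1<\cdots<i_m$ and $0$ elsewhere. Its key polynomial enumerates the semistandard tableaux of shape $(2^m)$ whose entries in row $r$ are at most $i_r$. This is the tableau rule of [13], since the right key of a rectangular tableau repeats its last column.

Here the reversed index is $(0^{\ell+1},2^\ell,0^k,2^{k+1})$, so $m=k+\ell+1$, and the first $b$ reversed variables are those of $Y$. By column strictness, the bounds say only that the first $\ell$ rows are filled from $Y$. Hence
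$$\kappa^\alpha=\sum_{\delta\subseteq\nu\subseteq(2^m)}s_\nu(Y)\,s_{(2^m)/\nu}(X).$$
The choices $\nu=\delta$ and $\nu=\delta^+$ give the two displayed terms, of degrees $a+1$ and $a$ in $X$. Every other $\nu$ is larger. ∎

*The independence of the flag*

**Proposition 2.2**

*For a legal schedule $W$ of length $n$, the coefficient of $\mathcal A_\alpha$ in $G_W^\phi$ is the same for the full, short and block flags.*

**Proof**

Suppose that $\phi_c=i\ne a$ with $i<n$, that the cells before $c$ have bounds less than $i$, and that the cells after $c$ have bounds greater than $i$. Let $\phi'$ be obtained by raising $\phi_c$ to $i+1$. Then $G_W^{\phi'}-G_W^\phi$ enumerates the words with $u_c=i+1$.

Fix the set $S$ of the other cells that carry $i$ or $i+1$, and fix all the remaining letters. The cells of $S$ come after $c$, so every filling of $S$ by $i$ and $i+1$ is allowed. The inversions involving a cell outside $S$ do not depend on this filling. The sum over the fillings of $S$ is therefore a multiple of a unicellular LLT polynomial in $x_i,x_{i+1}$. Thus
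$$G_W^{\phi'}-G_W^\phi=x_{i+1}\,h,\qquad s_ih=h.$$
Now $x_{i+1}\Delta$ changes sign under $s_i$, while $\kappa^\alpha$ is fixed by $s_i$. It follows that $(x_{i+1}h,\kappa^\alpha)=0$.

Starting from the full flag, raise the bounds of cells $n-1,n-2,\ldots,a+1$, in this order, to $n$. This gives the short flag. Then raise those of cells $a-1,\ldots,1$ to $a$, which gives the block flag. Each unit step is of the kind just considered. ∎

*The Schur expansion of $T_m$*

The coefficient of $x^\nu$ in $T_m$ is $q^{\sum\binom{\nu_i}2}[m]!/\prod[\nu_i]!$. Thus $T_m=(1-q)\cdots(1-q^m)\,e_m\big[\tfrac X{1-q}\big]$. The dual Cauchy formula and the hook formula then give
$$T_m=\sum_{\nu\vdash m}K_\nu s_\nu,\qquad K_\nu=q^{n(\nu')}\frac{[m]!}{\prod_{c\in\nu}[h(c)]}.\tag{2.2}$$
These $K_\nu$ are the Kostka–Foulkes polynomials $K_{\nu,1^m}(q)$. By [15, III.6], in $m$ variables we also have
$$K_\nu=CT\Big[\,\bar s_\nu\;x_1\cdots x_m\prod_{i<j}\frac{1-x_i/x_j}{1-qx_i/x_j}\Big].\tag{2.3}$$

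**Proposition 2.3**

*We have*
$$K_{(2^m)}=q^mC_m,\qquad K_{(2^m,1)}=q^mB_m,\qquad \langle T_b,s_1s_\delta\rangle=[b]K_\delta,\tag{2.4}$$
$$K_\gamma-K_{\gamma^-}=-q^k(1-q^a)\,C_k.\tag{2.5}$$

**Proof**

The first two equalities are instances of 2.2. Inserting a single largest letter into a word of length $b-1$ creates $0,1,\ldots,b-1$ inversions. Thus $s_1^\perp T_b=[b]T_{b-1}$, which is the third equality.

Since $C_{k+1}=C_k\,[a](1+q^{k+1})/[k+2]$, we get
$$K_\gamma-K_{\gamma^-}=q^kC_k\frac{[a]}{[k+2]}\big(q+q^{k+2}-1-q\big)=-q^k(1-q)[a]\,C_k.$$
This is 2.5. ∎

*The restriction to an interval*

For an interval $I\subseteq\{1,\ldots,n\}$, let $Q_I$ be the set of nonnegative integral combinations of the vectors $e_i-e_{i+1}$ with $i,i+1\in I$. Write $Q$ when $I$ is the whole interval.

**Proposition 2.4**

*Suppose that all the exponents of $f$ lie in $\mu+Q$, and let $\beta\in\mu+Q_I$. Let $f_I$ be the sum of the terms of $f$ with exponent in $\mu+Q_I$, with the variables outside $I$ set to $1$. Then the coefficient of $\mathcal A_\beta$ in $f$ equals the coefficient of $\mathcal A_{\beta|_I}$ in $f_I$.*

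**Proof**

By the Demazure character formula [12], $\kappa^\beta$ is the character of $U(\mathfrak n^-)v_\beta$, where $v_\beta$ is an extremal vector of weight $\beta$. So its exponents lie in $\beta-Q$. Those in $\beta-Q_I$ come from $U(\mathfrak n_I^-)v_\beta$, which is the corresponding Demazure module of $\mathfrak{gl}_I$.

A contribution to $(f,\kappa^\beta)$ writes $\beta-\mu$ as a sum of three elements of $Q$, one each from $f$, $\Delta$ and $\kappa^\beta$. Since $\beta-\mu\in Q_I$, all three lie in $Q_I$. What remains is the pairing of $f_I$ with $\kappa^{\beta|_I}$ in the variables of $I$. ∎

## 3. Proof of the coefficient formula and of the counterexamples

The proof of Theorem 1.1 has three steps.

1. A three term recursion reduces every $L_v$ to the two base cases in 1.7.
2. Only three products of terms contribute to the pairing of 1.8 with 2.1.
3. A mark acts as the value of the solution of the recursion at $v=\infty$.

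The recursion is the analogue of identity 3.9 of [7]. We prove it in the same way, by examining the four states of two adjacent cells. For LLT polynomials it is a case of the modular law, which goes back to Guay-Paquet [9] and Lee [14]; see also [1].

**Proposition 3.1**

*For $1\le v\le a-1$ we have*
$$L_{v+1}-(1+q)L_v+qL_{v-1}=0.\tag{3.1}$$

**Proof**

Set $i=a-v$. In $L_{v+1}$, $L_v$ and $L_{v-1}$, cell $a+1$ acts respectively on both of the cells $i,i+1$, on cell $i+1$ only, and on neither. Consider the pairs of cells other than the three inside $\{i,i+1,a+1\}$. They contribute the same weight in all three sums, and this weight is unchanged when $u_i$ and $u_{i+1}$ are interchanged.

Call a cell *high* if its letter is at least $u_{a+1}$, and *low* otherwise. Omitting the common weight, and setting $\epsilon=\chi(u_i\ge u_{i+1})$, a word contributes the following to the left hand side of 3.1.

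| cell $i$ | cell $i+1$ | contribution |
|---|---|---|
| low | low | $q^\epsilon\big(1-(1+q)+q\big)=0$ |
| high | high | $q^\epsilon\big(q^2-(1+q)q+q\big)=0$ |
| high | low | $q\big(q-(1+q)+q\big)=q(q-1)$ |
| low | high | $q-(1+q)q+q=q(1-q)$ |

Interchanging $u_i$ and $u_{i+1}$ matches the words of the last two rows, and their contributions cancel. ∎

**Proposition 3.2**

*For $0\le v\le a$ we have*
$$\langle L_v-L_0,\,s_\gamma\rangle=-q^k(1-q^v)\,C_k.\tag{3.2}$$

**Proof**

By 3.1 we have $L_{v+1}-L_v=q(L_v-L_{v-1})$. Hence $L_v-L_0=[v](L_1-L_0)$, and therefore
$$L_v-L_0=\frac{1-q^v}{1-q^a}\,(L_a-L_0).$$
The rectangle $\gamma$ has a single removable box. So 1.7 gives $\langle L_0,s_\gamma\rangle=K_{\gamma^-}$ and $\langle L_a,s_\gamma\rangle=K_\gamma$. Now use 2.5. ∎

**Proof of Theorem 1.1**

Suppose first that $M$ is empty. By Proposition 2.2 we may use the block flag. Write $\Delta=\Delta_X\Delta_Y\Delta'$, where
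$$\Delta'=\prod_{i\le a<j}(1-x_i/x_j)=1-s_1(X)\,\overline{s_1(Y)}+\cdots$$
and the omitted terms have degree at least $2$ in $X$.

The terms of 1.8 have $X$-degree at least $a$, and those of 2.1 have $X$-degree at most $a+1$. So only three products contribute to $(G^\phi_{W(v)},\kappa^\alpha)$. We evaluate them by the orthonormality of Schur polynomials in $X$ and in $Y$.

- The first term of 1.8, the term $1$ of $\Delta'$ and the second term of 2.1 give $K_{\gamma^-}K_{\delta^+}$.
- The first term of 1.8, the second term of $\Delta'$ and the first term of 2.1 give $-\langle s_1T_a,s_\gamma\rangle\langle T_b,s_1s_\delta\rangle$. By 1.7 and 2.4 this is $-\langle L_0,s_\gamma\rangle\,[b]K_\delta$.
- The sum in 1.8, the term $1$ of $\Delta'$ and the first term of 2.1 give $\sum_jq^{j-1}\langle L_{v_j},s_\gamma\rangle K_\delta$.

Adding these we obtain
$$\Lambda=K_{\gamma^-}K_{\delta^+}+K_\delta\sum_{j=1}^bq^{j-1}\langle L_{v_j}-L_0,\,s_\gamma\rangle.$$
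By 2.4 and 3.2 this is 1.6 with $M$ empty.

For the marks, let $R_j$ raise $v_j$ by one. This multiplies the weight of a word by $q^{\chi(u_{a-v_j}\ge u_{a+j})}$. Notice that
$$\chi(u_{a-v_j}<u_{a+j})=\frac{q^{\chi(u_{a-v_j}\ge u_{a+j})}-q}{1-q}.$$
Raising any set of corners leaves a two block schedule, so
$$G^\phi_{W(v),M}=\Big(\prod_{j\in M}\frac{R_j-q}{1-q}\Big)G^\phi_{W(v)}.$$
The operator $(R_j-q)/(1-q)$ fixes every expression that does not involve $v_j$, and it sends $1-q^{v_j}$ to $1$. This gives 1.6 in general. ∎

**Remark 3.1**

For $0<q<1$ the coefficient $\Lambda$ decreases as any $v_j$ grows. A mark replaces $q^{v_j}$ by $0$, so it continues the solution of 3.1 past the last legal schedule. This is why the dominoes give our smallest counterexample, and one that survives at $q=1$.

By [2], $H_{1^n}$ is the polynomial $G_W$ of the maximal schedule $v=(a^b)$, for which $\sigma=(1-q^a)[b]$. So that Theorem 1.2 does not rest on this identification, we verify the coefficient directly from 1.3.

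**Proposition 3.3**

*The coefficient of $\mathcal A_\alpha$ in $H_{1^n}$ is*
$$q^{k+\ell}\big(B_kB_\ell-(1-q^a)[b]\,C_kC_\ell\big).\tag{3.3}$$

**Proof**

Since $\alpha\in\mathbb N^n$, we may ignore $pol$. Let $E(X)$ and $E(Y)$ denote the factor that multiplies $\bar s_\nu$ in 2.3, taken in $X$ and in $Y$. By Theorem 2.1 we need the constant term of
$$\overline{\kappa^\alpha}\;E(X)\,E(Y)\,\big(1+(q-1)\,s_1(X)\,\overline{s_1(Y)}+\cdots\big),$$
where the omitted terms have degree at least $2$ in $X$. By 2.1, 2.3 and 2.4 this equals
$$K_{\gamma^-}K_{\delta^+}+(q-1)\,[b]K_\delta\;CT\big[E(X)\,s_1(X)\,\overline{s_\gamma(X)}\big].$$
In the last constant term substitute $x_i\to1/x_{a+1-i}$. This divides $E(X)$ by $(x_1\cdots x_a)^2$ and turns $\bar s_\gamma$ into $s_\gamma=(x_1\cdots x_a)^2\,\bar s_{(2^k)}$. The constant term becomes
$$CT\big[E(X)\,\overline{s_1s_{(2^k)}}\,\big]=[a]K_{(2^k)}.$$
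Now 2.4 gives 3.3. ∎

**Proof of Theorem 1.2**

Take $k=4$ and $\ell=5$. From 1.5 we obtain the following coefficients.

| degree | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $B_4$ | 1 | 1 | 1 | 2 | 3 | 3 | 4 | 4 | 4 | 4 | 4 |
| $B_5$ | 1 | 1 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
| $(1-q^9)C_4$ | 1 | 0 | 1 | 1 | 2 | 1 | 2 | 1 | 2 | 0 | 1 |
| $[11]C_5$ | 1 | 1 | 2 | 3 | 5 | 7 | 10 | 12 | 16 | 19 | 23 |

The coefficient of $q^{10}$ in the product of the first two rows is
$$9+8+7+12+15+12+12+8+4+4+4=95.$$
In the product of the last two rows it is
$$23+0+16+12+20+7+10+3+4+0+1=96.$$
So the coefficient of $q^{19}$ in 3.3 is $-1$.

Next let $\mu_i=c\ge1$ for all $i$ in an interval $I$ of length $20$. Let $\beta$ agree with $\mu$ outside $I$, and equal $\alpha+((c-1)^{20})$ on $I$. The partial sums of $\alpha-1^{20}$ are nonnegative, so $\beta\in\mu+Q_I$. Apply Proposition 2.4 to the series in 1.3. Multiplying by the product of all the variables only shifts the indices of the atoms. Hence the coefficient of $q^{19}\mathcal A_\beta$ in $H_\mu$ is again $-1$. ∎

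**Proof of Theorem 1.3**

For $D_a$ we have $\ell=k$ and $\sigma=[a]$. Thus 1.6 becomes
$$\Lambda=q^{2k}\big(B_k^2-[2k+1]\,C_k^2\big).\tag{3.4}$$
By 1.5 its value at $q=1$ is
$$\Lambda(1)=C_k(1)^2\;\frac{(2k+1)\,k\,(4-k)}{(k+2)^2}.$$
This is negative for $k\ge5$, which proves part 2. For instance, eleven dominoes give $132^2-11\cdot42^2=-1980$.

For $k=4$ we have $\Lambda(1)=0$. But $\Lambda\ne0$, since its coefficient of $q^9$ is $2-1=1$. So some coefficient is negative, which proves part 1.

For part 3, a component $\ge19$ gives an interval $I$ of twenty cells, each acting on all the earlier cells of $I$. The exponents of $G_W$ lie in $1^n+Q$, because $u_i\le i$. An exponent lies in $1^n+Q_I$ exactly when $u_i=i$ outside $I$ and the cells of $I$ have their letters in $I$. In such a word no inversion involves a cell outside $I$. So $(G_W)_I$ is the polynomial of the maximal schedule of length $20$. By Theorem 1.1 its coefficient of $\mathcal A_\alpha$ is 3.3 with $k=4$ and $\ell=5$, which has a negative term. Proposition 2.4 carries this term to $G_W$.

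For part 4 the coefficient is again 3.3. By 1.5, its sign for real $0<q<1$ is that of
$$(1-q)(1+q)^2-(1-q^{k+2})(1-q^{\ell+2}).\tag{3.5}$$
Take $k=3$, $\ell\ge13$ and $q=4/5$. The first term is $0.648$. The second is at least $(1-0.8^5)(1-0.8^{15})>0.6486$. So 3.5 is negative, and the coefficient cannot lie in $\mathbb N[q]$. ∎

## 4. From Bar Diagrams to Parking Functions: open problems

Schedules were introduced to study Parking Functions, and our formula can be read in that setting.

Label the north steps of a Dyck path of size $n$ by cars from $\{1,\ldots,n\}$. Repetitions are allowed, but the cars must increase strictly up each column. Two cars create a *dinv* in either of two cases:

- they are in the same diagonal and the left one is smaller;
- the left one is one diagonal higher and is larger.

For a composition $c$ of $n$, consider the sum of $t^{area}q^{dinv}\prod x_{car}$ over the labelled paths that return to the main diagonal according to $c$. This is the combinatorial side of the Compositional Shuffle Theorem [5], and it is Schur positive.

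Let $\Pi^\flat_c$ be the part of this sum in which the $i^{th}$ car of the main diagonal is at most $i$, for every $i$. Flagged sums of this kind are the subject of [3] and [17].

**Theorem 4.1**

*Let $c=(b+1,1^{a-1})$, where either $(a,b)=(9,11)$, or $a=7$ and $b\ge27$ is odd. Then the coefficient of $t^b$ in $\Pi^\flat_c$ is not atom positive.*

**Proof**

The only path with composition $c$ and area $b$ has area sequence $(0,1^b,0^{a-1})$. Number its cars from left to right, first along the main diagonal and then along the next one. The pairs that can create a dinv are the acting pairs of $W(v)$ with $v_j=a-1$ for all $j$. Such a pair creates a dinv exactly when it is not an inversion. The one column condition is $u_1<u_{a+1}$, so $M=\{1\}$.

Thus, apart from $q\to1/q$ and a power of $q$, the coefficient of $t^b$ is $G^\phi_{W(v),M}$ with the short flag. Here
$$\sigma=1+q(1-q^{a-1})[b-1]=(1-q^a)[b]+q^{n-1}.$$
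By Theorem 1.1, the coefficient of $\mathcal A_\alpha$ is 3.3 minus $q^{k+\ell+n-1}C_kC_\ell$. The subtracted polynomial lies in $\mathbb N[q]$, by 2.4. In both of our cases 3.3 already has a negative coefficient. ∎

The failure of Conjecture II is not confined to rare indices. The proportion of partitions of $N$ with at least twenty parts equal to $1$ is $p(N-20)/p(N)$, which tends to $1$. So by Theorem 1.2, $H_\mu$ fails to be atom positive for almost all $\mu$. The same theorem shows that the nonsymmetric Catalan functions of [4] need not be atom positive without tameness.

We have examined only one family of atoms, and we do not claim that our counterexamples are the smallest possible. We end with three questions that we have not settled.

**Problem 1**

*What is the least $n$ for which $H_{1^n}$ is not atom positive?* Theorem 1.2 gives $n\le20$.

**Problem 2**

*What is the largest $a$ such that every $G^\phi_{W,M}$ with flag $(1,\ldots,a,n,\ldots,n)$ is atom positive?* Theorem 1.3 gives $a\le6$.

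**Problem 3**

*Is there a $q_0>0$ such that all atom coefficients of all $H_\mu$ are nonnegative for real $0<q<q_0$?* As $k$ and $\ell$ grow, 3.5 tends to $q(1-q-q^2)$. Hence any such $q_0$ is at most $(\sqrt5-1)/2$.
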